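\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\HS}{\mathcal{H}_S}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Lt}{\widetilde{\Lambda}}
\newcommand{\Qp}{\overline{\Q}_p}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Frob}{\mathrm{Frob}}
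\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Cous}{\mathrm{Cous}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\hirr}{\textup{(\textsc{irr})}}
\newcommand{\hst}{\textup{(\textsc{steinberg})}}
\newcommand{\htw}{\textup{(\textsc{tw})}}

\title{Local indecomposability of Hida families of Siegel modular forms with a Steinberg prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a genus two analogue of the theorem of Ghate--Vatsal for Hida families that are Steinberg, up to twist, at some prime $\ell\neq p$. Under an irreducibility hypothesis on the residual representation and for $p\geq 11$, the Galois representation of such a family is indecomposable at $p$, and its de Rham specializations of weight $(k,2)$ are not dense. Nothing is assumed about Selmer groups. As applications, we bound the number of classical forms that decompose at $p$ and obtain a finiteness theorem for scalar valued forms. For families with monodromy containing $\Sp_4$, Steinberg or not, we show that splitting of the lowest extension at $p$ is equivalent to the density of classical points of weight $(2,2)$.
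\end{abstract}

\maketitle

\section{Introduction}

Coleman and Greenberg asked whether a $p$-ordinary cuspidal eigenform of weight at least two must have complex multiplication if its Galois representation splits at $p$. Ghate and Vatsal \cite{GV} answered the corresponding question for Hida families, under hypotheses on the residual representation. Deo and Palvannan \cite{DP2} have taken up the question in genus two, using their minimal $R=\mathbb{T}$ theorem \cite{DP1}. They ask whether, among the Hida families lifting the residual representation of a stable Yoshida lift, the families of stable Yoshida lifts are the only ones having
\begin{itemize}
\item a dense set of de Rham specializations of weight $(k,2)$, or
\item a Galois representation that is decomposable at $p$.
\end{itemize}
They prove this assuming that certain Selmer groups are pseudo-null and cyclic.

A family that is Steinberg at some prime is not a family of Yoshida lifts, so it should have neither property. The purpose of this paper is to prove that it has neither, with no hypothesis on Selmer groups. The tame level is arbitrary. The residual representation need not be $p$-distinguished, and it may be completely split at $p$. We do not settle the question for families without a Steinberg prime; see Remark \ref{rem:limits}.

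Let $p\geq 5$ be a prime and let $S$ be a finite set of primes containing $p$, which we enlarge when convenient. Fix an isomorphism $\Qp\cong\C$. Let $\OO$ be the ring of integers of a finite extension of $\Q_p$. The cyclotomic character $\epsilon$ has Hodge--Tate weight $1$. Put $\Lt=\OO[[\Z_p^\times\times\Z_p^\times]]$, with tautological characters $\kappa_1,\kappa_2:\Z_p^\times\to\Lt^\times$. An \emph{arithmetic weight} $(k_1,k_2;\eta)$ is a point of $\Lt$ at which $\kappa_i(z)=z^{k_i}\eta_i(z)$, where $k_1\geq k_2\geq 2$ and the nebentypus $\eta=(\eta_1,\eta_2)$ has finite order. A specialization ``of weight $(k_1,k_2)$'' may have any nebentypus.

\subsection{Hida families for $\GSp_4$}

Let $\HH$ be the polynomial algebra over $\Lt$ on the Hecke operators $T_{q,0},T_{q,1},T_{q,2}$ for $q\notin S$ and $U_{p,1},U_{p,2}$, in the notation of \cite{DP1}. For a tame level $K^p$ that is hyperspecial outside $S$, let $\TT(K^p)$ be the quotient of $\HH$ acting faithfully on ordinary $\Lt$-adic cusp forms \cite{Hida,Pilloni}. A \emph{Hida family} is a $\Lt$-algebra map $\varphi:\HH\to\II$ factoring through some $\TT(K^p)$, where $\II$ is a domain that is finite and torsion-free over a local factor $\Lambda$ of $\Lt$. Let $F$ be the fraction field of $\II$. A \emph{specialization} is an $\OO$-algebra map $x:\II\to\Qp$. A property holds for \emph{general} $x$ if it holds outside the zero locus of a non-zero element of $\II$.

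Let $\bar\rho$ be the semisimple residual representation of $\varphi$.

\begin{setup}\label{setup}
The first hypothesis below is in force for every family in this paper. The other two are assumed only where stated.
\begin{itemize}[leftmargin=7em]
\item[\hirr] $\bar\rho$ is absolutely irreducible.
\item[\hst] For some prime $\ell\neq p$ and some specialization of weight $k_1\geq k_2\geq 3$, the local component at $\ell$ is a twist of the Steinberg representation.
\item[\htw] $p\geq 11$, and $\bar\rho|_{G_{\Q(\zeta_p)}}$ is absolutely irreducible.
\end{itemize}
\end{setup}

By \hirr, there is a representation $\rho:G_{\Q,S}\to\GL_4(\II)$ whose Frobenius polynomials are the Hecke polynomials. Its similitude character $\lambda$ sends $\Frob_q$ to $q^3\varphi(T_{q,0})$. Over $F$ we have
\begin{equation}\label{eq:shape}
\rho|_{G_{\Q_p}}\simeq
\begin{pmatrix}\chi_1&*&*&*\\0&\chi_2&*&*\\0&0&\chi_3&*\\0&0&0&\chi_4\end{pmatrix},
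\qquad \chi_1\chi_4=\chi_2\chi_3=\lambda .
\end{equation}
Here $\chi_4$ and $\chi_3\epsilon^{2}(\kappa_2\circ\epsilon)^{-1}$ are unramified and send $\Frob_p$ to $\varphi(U_{p,2})$ and $\varphi(U_{p,1})/\varphi(U_{p,2})$ respectively. On inertia, $\chi_2=\epsilon^{-1}(\kappa_1\circ\epsilon)$. We call the two-dimensional quotient with characters $\chi_3,\chi_4$ the \emph{lowest extension}. It splits for a stable Yoshida lift, where $\chi_1,\chi_4$ and $\chi_2,\chi_3$ lie in different summands.

\subsection{Main results}

\begin{Theorem}\label{thm:main}
Let $\varphi$ be a Hida family satisfying \hirr\ and \hst.
\begin{enumerate}
\item The lowest extension does not split. The specializations of weight $(k,2)$, $k\geq 2$, that are de Rham at $p$ are not Zariski dense.
\item If \htw\ holds, then $\rho|_{G_{\Q_p}}$ is absolutely indecomposable. More precisely, in a suitable basis as in \eqref{eq:shape}, the linear span of $\rho(G_{\Q_p})$ contains every upper triangular matrix whose $(2,3)$ entry is zero. The same holds for a general specialization.
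\end{enumerate}
\end{Theorem}

A Hida family has $\asymp X^2$ specializations with trivial nebentypus and $3\leq k_2\leq k_1\leq X$. Theorem \ref{thm:main} gives indecomposability for all but $O(X)$ of them.

\begin{Corollary*}
Fix $N$ prime to $p$. Consider the eigensystems of $p$-ordinary Siegel cusp forms of level $\Gamma(N)$ and weight $3\leq k_2\leq k_1\leq X$ that satisfy \htw\ and are Steinberg, up to twist, at some prime. Only $O_{N,p}(X)$ of them have a Galois representation that is decomposable at $p$.
\end{Corollary*}

Along a ray of weights issuing from $(2,2)$ we obtain finiteness. The case $a=b=1$ below is that of scalar valued forms of all weights.

\begin{Theorem}\label{thm:ray}
Fix $N$ prime to $p$ and coprime integers $a\geq b\geq 1$. Consider the eigensystems of $p$-ordinary Siegel cusp forms of level $\Gamma(N)$ and weight $(2+an,2+bn)$, $n\geq 1$, that satisfy \hirr\ and are Steinberg, up to twist, at some prime. The lowest extension splits for only finitely many of them. In particular, only finitely many have the local shape at $p$ of a stable Yoshida lift.
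\end{Theorem}

Both theorems rest on a classicality statement that does not involve a Steinberg prime.

\begin{Theorem}\label{thm:equiv}
Let $\varphi$ be a Hida family of tame level $K^p$ satisfying \hirr, such that the Zariski closure of $\rho(G_\Q)$ contains $\Sp_4$. The following are equivalent.
\begin{enumerate}
\item The lowest extension splits.
\item The specializations of weight $(k,2)$, $k\geq 2$, that are de Rham at $p$ are Zariski dense.
\item The specializations arising from classical cusp forms of weight $(2,2)$ and tame level $K^p$ are Zariski dense.
\end{enumerate}
\end{Theorem}

\begin{remark}\label{rem:limits}
The components of the minimal Hecke algebra of \cite{DP1} do not satisfy \hst, because their monodromy operators have square zero. For the residual representations considered there, Theorem \ref{thm:main} concerns families of non-minimal level. For the other families with monodromy containing $\Sp_4$, Theorem \ref{thm:equiv} reduces the first question of \cite{DP2} to the non-density of classical points of weight $(2,2)$, which we cannot prove. We also do not decide whether the extension between $\chi_2$ and $\chi_3$ can split.
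\end{remark}

\subsection{Comparison with earlier works}

The outline of our argument is that of Ghate--Vatsal \cite{GV}. They specialize a split family to weight one with varying nebentypus, show that these specializations are classical, and use the finiteness of their Galois images. Deo and Palvannan point out that neither input was available to them in genus two. They instead follow Castella--Wang-Erickson \cite{CWE} and use Ribet's method, which is the source of their hypotheses on Selmer groups.

Our replacement for the first input comes from Boxer--Calegari--Gee--Pilloni \cite{BCGP2}. Building on work of Pan, they identify a Sen operator with the obstruction to classicality in weight $(2,2)$. This is the deepest ingredient of the present paper. Their classicality theorem \cite[Theorem 4.12.4]{BCGP2} has a hypothesis on multiplicities, which they verify by patching in their applications. We show that multiplicity one can be arranged at a general point of any family, by using an additional Hecke operator at the bad primes. We then repeat their deduction.

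The second input has no direct analogue, since forms of weight $(2,2)$ have infinite Galois image. We use integrality at $\ell$ instead. On a Steinberg family, the operator $\sum a(T)q^T\mapsto\sum a(\ell T)q^T$ has eigenvalue $\ell^{(k_1+k_2)/2-3}$, up to a root of unity. In weight $(2,2)$ this is not an algebraic integer. This is an instance of the principle that the Newton polygon lies above the Hodge polygon. The corresponding fact for $\GL_2$, that a Steinberg family has no classical point of weight one, is well known; see \cite{DG}.

\subsection{The role of the hypotheses in Set-up \ref{setup}}

Hypothesis \hirr\ removes Eisenstein, endoscopic and CAP contributions to cohomology. Hypothesis \hst\ supplies the non-integral eigenvalue and forces the monodromy to contain $\Sp_4$. Hypothesis \htw\ is used only to construct a companion family. It is unnecessary when the extension between $\chi_2$ and $\chi_3$ is known not to split, as under the residual hypotheses of \cite{DP2}. Like \cite{BCGP2}, we use Arthur's classification for $\GSp_4$; see \cite[\S1.6]{BCGP2} for the results on which it depends.

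\section{Siegel modular forms of genus two}\label{sec:background}

Write $\nu$ for the similitude character of $\GSp_4$, and take the Borel subgroup to be upper triangular. If a form of weight $(k_1,k_2)$ generates the unitary representation $\pi$, then Hecke operators away from $p$ act on it through
\begin{equation}\label{eq:norm}
\pi\otimes|\nu|^{3-(k_1+k_2)/2}.
\end{equation}
This is the classical normalization, in which these operators interpolate. Let $\HS$ be the Hecke algebra of $K^p$ at the primes of $S\setminus\{p\}$. It need not be commutative. Throughout, $\mathfrak m$ denotes a maximal ideal of $\HH$ attached to an absolutely irreducible $\bar\rho$.

We collect the facts on automorphic representations that we need from \cite{Arthur,GanTakeda,GeeTaibi,Mok}; see also \cite[\S\S2.7, 2.9]{BCGP1}.

\begin{theorem}\label{thm:aut}
Let $\pi$ be a cuspidal representation of $\GSp_4(\A)$ of cohomological weight $k_1\geq k_2\geq 3$ whose Galois representation $\rho_\pi$ is irreducible.
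\begin{enumerate}
\item $\pi$ has a cuspidal transfer to $\GL_4$. The cuspidal representations nearly equivalent to $\pi$ are obtained by varying each $\pi_v$ freely in its $L$-packet, and each has multiplicity one. The packet at infinity consists of a holomorphic and a generic discrete series.
\item $\rho_\pi$ is symplectic with odd similitude character, and is compatible with the local Langlands correspondence. In particular, for $\ell\neq p$, the representation $\pi_\ell$ is a twist of the Steinberg representation $\St$ if and only if the monodromy operator of $\rho_\pi$ at $\ell$ has a single Jordan block.
\item If $\pi_p$ has an ordinary Iwahori-fixed vector, then $\rho_\pi|_{G_{\Q_p}}$ has the shape \eqref{eq:shape}.
\end{enumerate}
Conversely, suppose that an irreducible symplectic representation with odd similitude character and Hodge--Tate weights $0,k_2-2,k_1-1,k_1+k_2-3$ is attached to a regular algebraic cuspidal representation of $\GL_4(\A)$. Then it is of the form $\rho_\pi$.
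\end{theorem}

\subsection{Higher Hida theory}

Let $y=(k_1,k_2;\eta)$ be an arithmetic weight. For $i=0,1,2,3$, let $H^i_\dagger(y)$ be the ordinary cuspidal part, with nebentypus $\eta$, of the degree $i$ higher Coleman theory \cite{BP1} attached to the Kostant representative of length $i$. The four coefficient sheaves have weights
\[
(k_1,k_2),\qquad (k_1,4-k_2),\qquad (k_2-1,3-k_1),\qquad (3-k_2,3-k_1).
\]
Thus $H^0_\dagger(y)$ is the space of ordinary overconvergent cusp forms of weight $y$. We always fix the twist so that $\chi_4$ is unramified.

\begin{theorem}[Hida \cite{Hida}, Boxer--Pilloni \cite{BP1,BP2}]\label{thm:hida}
For $0\leq i\leq 3$ there is a perfect complex $M_i$ of $\Lt$-modules, with commuting actions of $\HH$ and $\HS$, having the following properties.
\begin{enumerate}
\item $M_0$ is a finite projective module, on which $\TT(K^p)$ acts faithfully.
\item For each arithmetic weight $y$, there is a Hecke equivariant isomorphism
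\[H^i(M_i\otimes^L_{\Lt,y}\Qp)\cong H^i_\dagger(y).\]
\item If $k_2\geq 3$, then $H^i_\dagger(y)_{\mathfrak m}$ is the localized ordinary part of classical cuspidal coherent cohomology in degree $i$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:classical}
Let $y$ have trivial nebentypus and $k_2\geq 4$. The four spaces $H^i_\dagger(y)_{\mathfrak m}$ are isomorphic as $\HH\otimes\HS$-modules, and $\HH$ acts on them semisimply. Each eigenspace for $\HH$ is a direct sum of pairwise non-isomorphic simple $\HS$-modules.
\end{lemma}

\begin{proof}
Classical coherent cohomology is computed by automorphic forms; see \cite[\S3.10]{BCGP1}. Non-cuspidal classes have reducible Galois representations, so they disappear on localizing at $\mathfrak m$. The holomorphic discrete series contributes one dimension in each of the degrees $0$ and $3$. The generic one does so in degrees $1$ and $2$. By Theorem \ref{thm:aut}(1), each of the four spaces is therefore
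\[\bigoplus_{\pi^\infty}(\pi^{\infty,p})^{K^p}\otimes\pi_p^{\mathrm{ord}},\]
summed over the same set of representations $\pi^\infty$.

An ordinary eigenvector gives a character in the Jacquet module of $\pi_p$. This character is regular, because the slopes $0,k_2-2,k_1-1,k_1+k_2-3$ are distinct, and none of its other Weyl conjugates is ordinary. Hence $\pi_p^{\mathrm{ord}}$ is a line, and $\pi_p$ is determined by the eigenvalues of $\HH$. The lemma follows.
\end{proof}

\subsection{The Sen operator in weight $(2,2)$}

The following is proved in \cite[\S\S4.9--4.12]{BCGP2}; see \cite[\S1.3]{BCGP2} for a summary. The space $V$ is the part with nebentypus $\eta$ of the ordinary $\mathfrak b$-cohomology of the locally analytic vectors in completed cohomology, localized at $\mathfrak m$. The constructions are functorial in $K^p$, so they commute with $\HS$ as well as with $\HH$.

\begin{theorem}[Boxer--Calegari--Gee--Pilloni]\label{thm:bcgp}
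Let $y=(2,2;\eta)$.
\begin{enumerate}
\item There is a map $\Cous:H^0_\dagger(y)_{\mathfrak m}\to H^1_\dagger(y)_{\mathfrak m}$ whose kernel is the subspace of classical forms.
\item There is a finite-dimensional representation $V$ of $G_\Q$ over $\Qp$, with a commuting Hecke action, such that $V\otimes\C_p$ has a decreasing filtration with $\Gr^i=H^i_\dagger(y)_{\mathfrak m}\otimes\C_p$ for $0\leq i\leq 3$.
\item The Sen operator $\Theta$ preserves this filtration. It acts on the graded pieces by scalars $c,c,c',c'$ with $c\neq c'$. The map $\Gr^0\to\Gr^1$ induced by $\Theta-c$ is a non-zero multiple of $\Cous$.
\item \textup{(Eichler--Shimura relation.)} On the generalized eigenspace in $V$ of an eigensystem $x$, every eigenvalue of $\Frob_q$, $q\notin S$, is an eigenvalue of $\rho_x^*(\Frob_q)$. Here $\rho_x^*$ is a twist of $\rho_x$ by a de Rham character, determined by the normalizations.
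\end{enumerate}
\end{theorem}

\subsection{Integrality at $\ell$}

Let $\ell\neq p$ and $m\geq1$. Let $K_\ell$ be the subgroup of the Iwahori subgroup $\Iw_\ell$ on which $\nu\equiv1\pmod{\ell^m}$. Let $S_\ell$ be the action of the central element $\ell\in\GSp_4(\Q_\ell)$, and put
\[
U_\ell=[K_\ell\,\diag(\ell,\ell,1,1)\,K_\ell]=\sum_B\begin{pmatrix}\ell&B\\0&1\end{pmatrix}.
\]
Here $B$ runs over the $\ell^3$ classes modulo $\ell$ in the unipotent radical of the Siegel parabolic.

\begin{lemma}\label{lem:integral}\mbox{}
\begin{enumerate}
\item If $\xi$ is trivial on $1+\ell^m\Z_\ell$, then the $K_\ell$-fixed vectors in $\St\otimes(\xi\circ\nu)$ form a line, on which $U_\ell^2=S_\ell$.
\item The operator $U_\ell^2-S_\ell$ is injective on classical cusp forms of weight $(2,2)$ and level $K^\ell K_\ell$, for any $K^\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Decompose the fixed space under $\Iw_\ell/K_\ell\cong(\Z/\ell^m\Z)^\times$. A twist of $\St$ has Iwahori-fixed vectors only if the twist is unramified. So the fixed space is the line $\St^{\Iw_\ell}$. Every Iwahori double coset acts on this line by a sign. After twisting, $U_\ell$ acts by $\pm\xi(\ell)$ and $S_\ell$ by $\xi(\ell)^2$.

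(2) Otherwise the kernel contains a common eigenvector $f\neq0$ of $U_\ell$ and $S_\ell$, say with $U_\ell f=uf$. By \eqref{eq:norm}, the eigenvalues of $\ell^2S_\ell$ in weight $(2,2)$ are roots of unity. Thus $\ell u$ is a root of unity.

We may take $K^\ell$ to be the principal congruence subgroup of some level $N'$ prime to $\ell$. The elements $\diag(1,1,d,d)$ with $d\in\widehat\Z^\times$ normalize the level and commute with $U_\ell$. By strong approximation, after translating by one of them, the holomorphic function $f(Z)=\sum_T a(T)e^{2\pi i\,\mathrm{tr}(TZ)}$ attached to $f$ is non-zero.

Choose $n\geq1$ with $\ell^n\equiv1\pmod{N'}$. Choose representatives $B\equiv0\pmod{N'}$ for the symmetric matrices modulo $\ell^n$. In the normalization \eqref{eq:norm},
\[
(U_\ell^nf)(Z)=\ell^{-3n}\sum_B f\bigl(\ell^{-n}(Z+B)\bigr)=\sum_T a(\ell^nT)e^{2\pi i\,\mathrm{tr}(TZ)}.
\]
Hence $a(\ell^{nj}T)=u^{nj}a(T)$ for all $j\geq0$. The Fourier coefficients of a Siegel modular form on a congruence subgroup lie in a finitely generated $\Z$-module \cite{Shimura}. Taking $a(T)\neq0$, we find that $u$ is an algebraic integer. This is impossible, since $\ell u$ is a root of unity.
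\end{proof}

\section{Properties of the Galois representations}\label{sec:galois}

To prove Theorems \ref{thm:main} and \ref{thm:ray} together, we allow a second kind of base ring.

\begin{definition}
For coprime $a\geq b\geq1$, let $\Lt\twoheadrightarrow\OO[[\Z_p^\times]]$ be given by
\begin{equation}\label{eq:ray}
\kappa_1(z)\mapsto z^2[z]^a,\qquad \kappa_2(z)\mapsto z^2[z]^b .
\end{equation}
A \emph{ray family} is defined like a Hida family, with $\Lambda$ a local factor of $\OO[[\Z_p^\times]]$. A \emph{family} is a Hida family or a ray family. A \emph{regular point} is an arithmetic specialization with trivial nebentypus and $k_2\geq4$.
\end{definition}

In both cases the weights of regular points are Zariski dense in $\mathrm{Spec}\,\Lambda$, and so are the weights $(2,2;\eta)$. Since $\II$ is a domain finite over $\Lambda$, the corresponding sets of specializations are dense in $\mathrm{Spec}\,\II$. We will also use the following immediate observation:
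\begin{equation}\label{eq:density}
\text{if $x\circ\varphi$ factors through $\TT(K^p)$ for a dense set of $x$, then so does $\varphi$.}
\end{equation}

The existence of a non-zero alternating form with similitude $\lambda$ is a closed condition on $\mathrm{Spec}\,\II$, and it holds at regular points. By \hirr, it follows that $\rho\otimes F$ and all $\rho_x$ are symplectic. For $q\neq p$, the usual proof of Grothendieck's monodromy theorem shows that $\rho$ is unipotent on an open subgroup of the inertia group $I_q$.

\subsection{The shape at $p$}

Fix $g_0\in I_p$ with $\epsilon(g_0)=1+p$. Then $\chi_4(g_0)=1$ and $\chi_1(g_0)=\chi_2(g_0)\chi_3(g_0)$. Moreover,
\begin{equation}\label{eq:indep}
\chi_2(g_0)\text{ and }\chi_3(g_0)\text{ are multiplicatively independent.}
\end{equation}
This is clear for a Hida family. For a ray family these elements are $(1+p)Y^a$ and $Y^b$, where $Y=[1+p]$.

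In particular the eigenvalues $\chi_i(g_0)$ of $\rho(g_0)$ are distinct. Choose corresponding eigenvectors $e_1,\dots,e_4\in F^4$, and let $b_{ij}:G_{\Q_p}\to F$ be the matrix entries in this basis. Put
\[\Psi=\{(i,j): i\neq j,\ b_{ij}\neq0\}.\]
Let $\mathcal A_\Psi$ be the span of the diagonal matrices and the matrix units $E_{ij}$ with $(i,j)\in\Psi$.

\begin{lemma}\label{lem:shape}
The span of $\rho(G_{\Q_p})$ is $\mathcal A_\Psi$, and so is the span of $\rho_x(G_{\Q_p})$ for general $x$. The relation $\Psi$ is transitive. If $(i,j)\in\Psi$, then $i<j$ and $(5-j,5-i)\in\Psi$.
\end{lemma}

\begin{proof}
The span is an algebra. It contains each $E_{ii}$, as a polynomial in $\rho(g_0)$. Hence it equals $\mathcal A_\Psi$, and $\Psi$ is transitive. For general $x$, the $e_i$ specialize to a basis, the $\chi_i(g_0)$ stay distinct, and the non-zero $b_{ij}$ stay non-zero. So the same argument applies to $\rho_x$.

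Take such an $x$ that is regular. The flag of Theorem \ref{thm:aut}(3) is stable under $g_0$, so it is the coordinate flag. This gives $i<j$. Since $\chi_i\chi_{5-i}=\lambda$, the symplectic form pairs $e_i$ only with $e_{5-i}$. The adjoint of $\rho_x(g)$ is $\lambda_x(g)\rho_x(g)^{-1}$, so $\mathcal A_\Psi$ is stable under taking adjoints. This gives the symmetry.
\end{proof}

A splitting of the lowest extension must be given by the eigenlines of $g_0$. So the lowest extension splits if and only if $(3,4)\notin\Psi$, both over $F$ and at a general $x$.

\begin{lemma}\label{lem:dR}
For a general specialization $x$ of weight $(k,2)$ with $k\geq 2$, the following are equivalent: $\rho_x$ is de Rham at $p$; $\rho_x$ is Hodge--Tate at $p$; $(3,4)\notin\Psi$. The exceptional locus does not depend on $k$.
\end{lemma}

\begin{proof}
Let $x$ be as in Lemma \ref{lem:shape}. Suppose that $(3,4)\notin\Psi$, so that also $(1,2)\notin\Psi$. Then $\rho_x|_{G_{\Q_p}}$ is an extension of $\chi_3\oplus\chi_4$ by $\chi_1\oplus\chi_2$. An open subgroup of inertia acts trivially on the quotient and by $\epsilon^{k-1}$ on the subspace. Such a representation is potentially semistable \cite{PR}.

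Suppose conversely that $\rho_x$ is Hodge--Tate. Its lowest extension has both weights zero, so $I_p$ acts on it through a finite quotient \cite{Sen}. The characters $\chi_3$ and $\chi_4$ differ at $g_0\in I_p$. Hence the lowest extension is the sum of two $I_p$-eigenlines, and these are stable under $G_{\Q_p}$.
\end{proof}

\subsection{Global monodromy}

\begin{lemma}\label{lem:monodromy}
Let $\varphi$ be a family.
\begin{enumerate}
\item Assume \hst. There is an $m\geq1$ such that, at a general regular point, the component at $\ell$ is $\St\otimes(\xi\circ\nu)$ with $\xi$ trivial on $1+\ell^m\Z_\ell$. Moreover, the Zariski closure of $\rho(G_\Q)$ contains $\Sp_4$.
\item If the Zariski closure of $\rho(G_\Q)$ contains $\Sp_4$, then so does that of $\rho_x(G_\Q)$ for a general arithmetic $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $I'\subset I_\ell$ be an open subgroup on which $\rho$ is unipotent. By Theorem \ref{thm:aut}(2), there is a $g\in I'$ such that $(\rho(g)-1)^3$ is non-zero at one specialization. It is then non-zero at a general one. So a general regular point is a twist of Steinberg at $\ell$. The twisting character is trivial on $I'$, which bounds its conductor.

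The Zariski closure $\mathcal G$ of $\rho(G_\Q)$ is reductive by \hirr, and contains a regular unipotent element. Its derived Lie algebra therefore contains a principal $\mathfrak{sl}_2$. Under this subalgebra $\mathfrak{sp}_4=\Sym^2\oplus\Sym^6$, so the derived Lie algebra is either $\mathfrak{sl}_2$ or $\mathfrak{sp}_4$. In the first case $\mathcal G$ lies in the normalizer of this $\mathfrak{sl}_2$, which is $\Sym^3\GL_2$. The eigenvalues of $\rho(g_0)$ would then form a geometric progression, contrary to \eqref{eq:indep}.

(2) The representation $\Sym^2\rho$ is absolutely irreducible, and by Burnside's theorem this persists at a general $x$. Consider the Zariski closure of the image of $\rho_x$ in $\mathrm{PGSp}_4$. Its Lie algebra is a subrepresentation of $\mathfrak{sp}_4\cong\Sym^2\rho_x\otimes\lambda_x^{-1}$. It is non-zero, since $\chi_1/\chi_4$ has infinite order at an arithmetic point. So it is all of $\mathfrak{sp}_4$.
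\end{proof}

\subsection{Companion families}

\begin{proposition}\label{prop:companion}
Let $\varphi$ be a Hida family satisfying \htw, and suppose that $(2,3)\notin\Psi$. Then there is a Hida family $\varphi'$ with the same ring $\II$ and the same representation $\rho$, whose ordered characters at $p$ are $(\chi_1,\chi_3,\chi_2,\chi_4)$.
\end{proposition}

\begin{proof}
By hypothesis $\rho|_{G_{\Q_p}}$ is also upper triangular in the basis $e_1,e_3,e_2,e_4$. Give $\II$ a new $\Lt$-algebra structure by
\[\kappa_1'(z)=z^{-1}\kappa_2(z),\qquad \kappa_2'(z)=z\,\kappa_1(z).\]
It differs from the old one by an automorphism of $\Lt$. The character $\psi=\chi_2\epsilon^2(\kappa_2'\circ\epsilon)^{-1}$ is unramified. Let $\varphi'$ agree with $\varphi$ on the $T_{q,i}$ and on $U_{p,2}$, and put $\varphi'(U_{p,1})=\varphi(U_{p,2})\psi(\Frob_p)$. We must show that $\varphi'$ factors through some $\TT(K^p)$.

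Let $x$ be a general specialization whose new weight has trivial nebentypus and $k_1'>k_2'\geq4$. Such points are dense. Then $\rho_x$ is ordinary at $p$ and its Hodge--Tate weights differ pairwise by at least $2$, so it is crystalline \cite{PR}.

We apply \cite[Theorem 2.4.1]{BLGGT}. Over $\Q$, it says that an $n$-dimensional polarized representation, ordinary at $p$ with distinct weights, is automorphic provided that $p\geq2(n+1)$ and that its reduction is ordinarily automorphic and irreducible over $\Q(\zeta_p)$. These conditions follow from \htw\ and from the transfer to $\GL_4$ of a regular point of $\varphi$. By Theorem \ref{thm:aut}, we get $\rho_x\cong\rho_\pi$ with $\pi$ holomorphic of weight $(k_1',k_2')$. By local-global compatibility, $\pi_p$ is unramified and ordinary, and its ordinary stabilization has eigensystem $x\circ\varphi'$.

It remains to bound the level. The representation $\pi$ is unramified outside $S$. For $q\in S\setminus\{p\}$, the Weil--Deligne parameter of $\pi_q$ is trivial on an open subgroup of $I_q$ that does not depend on $x$. Each Levi subgroup has only finitely many discrete parameters with this property, up to unramified twist, and $L$-packets are finite. So the $\pi_q$ lie in finitely many Bernstein components, and have fixed vectors under a single compact open subgroup. We conclude by \eqref{eq:density}.
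\end{proof}

\section{Proving indecomposability}

\subsection{Multiplicities at a general point}

Let $\varphi$ be a family of tame level $K^p$, and let $\mathfrak m$ be the preimage in $\HH$ of the maximal ideal of $\II$. If $x$ has arithmetic weight $y$, write $H^i_\dagger(x)$ for the generalized $x$-eigenspace of $\HH$ in $H^i_\dagger(y)$.

\begin{proposition}\label{prop:mult}
There are a non-zero $h\in\II$, an element $t\in\HS$, and non-zero finite projective $\II[1/h]$-modules $W_0,\dots,W_3$ with an action of $\HS$, such that the following hold for every arithmetic $x$ with $h(x)\neq0$.
\begin{enumerate}
\item $\HH$ acts on $H^i_\dagger(x)$ by scalars, and $H^i_\dagger(x)\cong W_i\otimes_x\Qp$ as $\HS$-modules.
\item The characteristic polynomial of $t$ on $H^i_\dagger(x)$ is independent of $i$ and has no repeated root.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R=\Lambda[1/h_0]$, where $h_0\neq0$ is a multiple of $p$ that we enlarge finitely many times. By generic freeness, we may assume that all cohomology groups of the complexes $M_i\otimes^L_{\Lt}R$ are free. Their formation then commutes with base change. Put
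\[N_i=H^i(M_i\otimes^L_{\Lt}\Lambda)_{\mathfrak m}\otimes_\Lambda R,\qquad N=\bigoplus_iN_i .\]
These are projective $R$-modules. By Theorem \ref{thm:hida}, the fibre of $N_i$ at an arithmetic weight $y$ of $R$ is $H^i_\dagger(y)_{\mathfrak m}$.

Let $A\subset\End_R(N)$ be the $R$-algebra generated by $\HH$. We may assume that $A$ and $\End_R(N)/A$ are free over $R$. Then each fibre of $A$ acts faithfully on the corresponding fibre of $N$. By Lemma \ref{lem:classical}, the fibre of $A$ at the weight of a regular point is reduced. So the discriminant of $A$ is non-zero. After inverting it, $A$ is finite \'etale over $R$. Consequently $\HH$ acts semisimply on every fibre of $N$, and each $N_i$ is projective over $A$.

Every regular point over $R$ occurs in a fibre of $N_0$. By density, $\varphi$ induces a map $A\to\II[1/h_0]$. The modules $W_i=N_i\otimes_A\II[1/h_0]$ satisfy (1), and they are non-zero by Lemma \ref{lem:classical}.

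For any $t\in\HS$, the characteristic polynomials of $t$ on the four $W_i$ agree at regular points, again by Lemma \ref{lem:classical}. Hence they are equal. Fix a regular point $x_0$ over $R$. The $\HS$-module $H^0_\dagger(x_0)$ is semisimple and multiplicity free. So the image of $\HS\otimes\Qp$ is the product of the endomorphism algebras of its simple summands, and contains an element with distinct eigenvalues. This is a Zariski open condition, so some integral linear combination $t$ of double cosets satisfies it. The discriminant of the characteristic polynomial of $t$ on $W_0$ is then non-zero. Inverting it gives (2).
\end{proof}

\subsection{Classicality and the proof of Theorem \ref{thm:equiv}}

The next proof follows the method of \cite[\S4.12]{BCGP2}.

\begin{proposition}\label{prop:classicality}
Let $\varphi$ be a family such that the Zariski closure of $\rho(G_\Q)$ contains $\Sp_4$. Let $x$ be a general specialization of weight $(2,2)$. If $(3,4)\notin\Psi$, then every form in $H^0_\dagger(x)$ is classical. If $(3,4)\in\Psi$, then no non-zero form in $H^0_\dagger(x)$ is classical.
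\end{proposition}

\begin{proof}
Take $x$ as in Lemmas \ref{lem:dR} and \ref{lem:monodromy}(2) and Proposition \ref{prop:mult}. Let $\theta$ be an eigenvalue of $t$ on $H^0_\dagger(x)$. Let $V_\theta$ be the generalized eigenspace for $x$ and $\theta$ in the space $V$ of Theorem \ref{thm:bcgp}. By Proposition \ref{prop:mult}(2), each of the four graded pieces of $V_\theta\otimes\C_p$ is a line. So $\dim V_\theta=4$.

We claim that $V_\theta$ is a twist of $\rho_x^*$ by a character of finite order. Let $s$ be the semisimplification of $V_\theta$. Let $\mathcal G$ be the Zariski closure of the image of $\rho_x^*\oplus s$, and let $T$ be a maximal torus of the reductive group $\mathcal G^\circ$. By Theorem \ref{thm:bcgp}(4) and the Chebotarev density theorem, the characteristic polynomial of $\rho_x^*(g)$, evaluated at $s(g)$, is nilpotent for all $g\in\mathcal G$. So every weight of $T$ in $s$ is one of the four weights in $\rho_x^*$. The Weyl group permutes these four weights transitively, since the image of $\mathcal G^\circ$ under $\rho_x^*$ contains $\Sp_4$. As $\dim s=4$, each of them occurs exactly once in $s$. Thus $s$ and $\rho_x^*$ restrict to the same irreducible representation of $\mathcal G^\circ$, and differ by a character of $\mathcal G/\mathcal G^\circ$. In particular $V_\theta=s$, which proves the claim.

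It follows that $\Theta$ is semisimple on $V_\theta\otimes\C_p$ if and only if $\rho_x$ is Hodge--Tate. The two generalized eigenspaces of $\Theta$ are dual under the symplectic form. So $\Theta$ is semisimple if and only if it is scalar on the one with eigenvalue $c$. By Theorem \ref{thm:bcgp}(3), this happens if and only if $\Cous$ kills the $\theta$-eigenline in $H^0_\dagger(x)$.

By Theorem \ref{thm:bcgp}(1) and Lemma \ref{lem:dR}, this eigenline is therefore classical if and only if $(3,4)\notin\Psi$. The classical subspace of $H^0_\dagger(x)$ is stable under $t$, so it is a sum of such eigenlines. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Condition (1) says that $(3,4)\notin\Psi$. The specializations of weight $(2,2)$ are dense. So (1) is equivalent to (2) by Lemma \ref{lem:dR}, and to (3) by Proposition \ref{prop:classicality}.
\end{proof}

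\subsection{Proof of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:key}
If a family satisfies \hst, then $(3,4)\in\Psi$.
\end{proposition}

\begin{proof}
Let $m$ be as in Lemma \ref{lem:monodromy}(1). By Lemma \ref{lem:integral}(1), a general regular point has a $K_\ell$-fixed vector. By \eqref{eq:density}, we may therefore choose a tame level for $\varphi$ whose component at $\ell$ is $K_\ell$. We apply Propositions \ref{prop:mult} and \ref{prop:classicality} at this level.

At a general regular point $x$, every automorphic representation contributing to $H^0_\dagger(x)$ is a twist of Steinberg at $\ell$. By Lemma \ref{lem:integral}(1), the element $U_\ell^2-S_\ell$ of $\HS$ kills the fibre of $W_0$ at $x$. These points are dense and $W_0$ is projective, so $U_\ell^2-S_\ell$ kills $W_0$. Hence it kills the non-zero space $H^0_\dagger(x)$ for a general $x$ of weight $(2,2)$.

Suppose that $(3,4)\notin\Psi$. By Lemma \ref{lem:monodromy}(1) and Proposition \ref{prop:classicality}, this space consists of classical forms. This contradicts Lemma \ref{lem:integral}(2).
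\end{proof}

Part (1) of Theorem \ref{thm:main} follows from Proposition \ref{prop:key} and Lemma \ref{lem:dR}.

For part (2), we first show that $(2,4)\in\Psi$. If $(2,3)\in\Psi$, this follows from $(3,4)\in\Psi$ by transitivity. Otherwise, let $\varphi'$ be the companion family of Proposition \ref{prop:companion}. It has the same Galois representation as $\varphi$, so its general regular point is a twist of Steinberg at $\ell$. Its ordered eigenbasis for $g_0$ is $e_1,e_3,e_2,e_4$. Proposition \ref{prop:key}, applied to $\varphi'$, says precisely that $b_{24}\neq0$.

The symmetry and transitivity in Lemma \ref{lem:shape} now give
\[\Psi\supset\{(1,2),(1,3),(1,4),(2,4),(3,4)\}.\]
This is the assertion about the span, both for $\rho$ and for a general $\rho_x$. A matrix commuting with $\mathcal A_\Psi$ is diagonal and commutes with $E_{12},E_{13},E_{14}$, so it is scalar. Hence these representations are absolutely indecomposable on $G_{\Q_p}$. \qed

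\begin{proof}[Proof of the Corollary]
The eigensystems in question lie on finitely many Hida families, each satisfying \hst\ and \htw. Fix one of them. By Theorem \ref{thm:main}(2), its decomposable specializations are zeros of a non-zero element of $\II$. Their weights are zeros of its norm $H\in\Lambda=\OO[[y_1,y_2]]$, where $1+y_i=(1+p)^{k_i}$. The number of specializations above a given weight is bounded, so it suffices to count weights.

We may assume that the reduction $\overline H$ modulo the maximal ideal of $\OO$ is non-zero. The reductions of $(1+y_2)-(1+y_1)^r$, for $r\in\Z$, are pairwise non-associate prime elements. Choose $r$ such that this element does not divide $\overline H$. On each line $k_2-rk_1=j$, the series $H$ restricts to a series in $y_1$ with reduction $\overline H(y_1,(1+y_1)^r-1)\neq0$. By Weierstrass preparation, its number of zeros is bounded independently of $j$. Only $O(X)$ of these lines meet the region $3\leq k_2\leq k_1\leq X$.
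\end{proof}

\section{Proof of Theorem \ref{thm:ray}}

Let $K^p$ be the principal congruence subgroup of level $N$, and let $P$ be the kernel of \eqref{eq:ray}. The module $M_0/PM_0$ is finite and projective over $\OO[[\Z_p^\times]]$. So the image of $\HH$ in its endomorphism ring is finite and torsion-free over each local factor. The quotients of this image by its finitely many minimal primes are ray families. By Theorem \ref{thm:hida}, the ordinary stabilization of each form in the theorem is a specialization of one of them.

Let $\varphi:\HH\to\II$ be one of these families that contains such a form. Then $\varphi$ satisfies \hirr\ and \hst, so $(3,4)\in\Psi$ by Proposition \ref{prop:key}. By Lemma \ref{lem:shape}, there is a non-zero $h\in\II$ such that the lowest extension of $\rho_x$ does not split whenever $h(x)\neq0$. The ring $\II$ is a domain finite over a power series ring in one variable over $\OO$. Applying Weierstrass preparation to the norm of $h$, we see that $h$ vanishes at only finitely many specializations. \qed

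\end{document}
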